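# Sharp wavelength selection in the mass transfer model for vortex ripples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that coarsening selects a sharp wavelength in the minimal mass transfer model for sand ripples under oscillatory flow, a property so far known from simulations. The transfer function may have a corner or a smooth maximum, and the $N$ initial lengths are independent with any bounded density. The final wavelength converges to a deterministic value strictly inside the stable band. Deviations of fixed size are exponentially unlikely in $N$, and the fluctuations are Gaussian, of order exactly $N^{-1/2}$. The proof uses the times at which ripples leave the unstable band as coordinates on phase space.

## I. INTRODUCTION

Sand beneath oscillating water organizes into *vortex ripples*. Small ripples appear first, many of them are absorbed by their neighbors, and the process stops at a reproducible wavelength [1,2]. Andersen, Chabanol and van Hecke [3] described this through the exchange of mass between adjacent ripples. Their models have a whole band of stable wavelengths, yet their simulations from disordered small ripples ended at one sharply defined value.

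Linear stability does not explain this. The dynamics is deterministic and has many unstable equilibria near which it can linger, so late annihilations might still change a finite fraction of the pattern. One has to control the infinite-time limit uniformly in the size of the system.

Here we do so for the minimal model of Ref. [3]. We show that a selected wavelength exists, that it avoids both edges of the band, and how sharp the selection is. The central observation is that an unstable ripple can be described by the time at which it stops being unstable. In these coordinates long lifetimes occupy exponentially little volume.

The paper is arranged as follows. Section II reviews earlier work and states the result. Section III collects deterministic properties of the model. The escape from the unstable band is analyzed in section IV, and the selected wavelength and its fluctuations in section V.

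## II. THE MASS TRANSFER MODEL

Krug [4] wrote the minimal model as a gradient flow for the troughs. He found numerically that a Maxwell construction overestimates the final wavelength, and described the selection as not fully understood. Andersen *et al.* [2] measured the transfer function. They found the final wavelength above the lower edge of the band, whereas the two appeared to coincide in Ref. [1]. Work on related mass transfer models [5–7] concerns monotone transfer functions, for which there is no stable band to interrupt coarsening. We know of no earlier proof of selection.

### A. Setup of the problem

The lengths of the ripples on a ring obey

$$\dot\lambda_i=(\mathcal Lu)_i\equiv 2u_i-u_{i-1}-u_{i+1},\qquad u_i=f(\lambda_i),\tag{1}$$

where $i\pm1$ are the current neighbors. A ripple that reaches zero length is removed. It keeps its label, with $\lambda_i=0$ from then on. The total length $L$ is conserved.

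We choose units with $\lambda_{max}=1$, so that $f(0)=f(1)=0$, and with maximum $f(\lambda_c)=1$. (Ref. [3] writes $\lambda_{min}$ for $\lambda_c$.) We assume that $f$ is $C^1$ on each of $[0,\lambda_c]$ and $[\lambda_c,1]$, that it is strictly decreasing on the latter, and that for some $m\ge1$

$$f'(\lambda)\ge c(\lambda_c-\lambda)^{m-1}\ \ (\lambda<\lambda_c),\qquad 1-f(\lambda)\le C(\lambda-\lambda_c)^m\ \ (\lambda>\lambda_c).\tag{2}$$

This covers both types of function used in Ref. [3]: bilinear ones ($m=1$) and smooth ones with $f''<0$ ($m=2$). We write $K=\max|f'|\ge2$.

The initial lengths $x_1,\dots,x_N$ are independent, with a common bounded density on $(0,1)$ and mean $\mu$. Positive constants $c,C$ depend only on $f$ and this density, unless indicated.

A ripple is *unstable* if $0<\lambda_i<\lambda_c$ and *stable* if $\lambda_i\ge\lambda_c$. These sets are denoted $U(t)$ and $S(t)$. The *exit time* $t_i\in[0,\infty]$ is the first time at which ripple $i$ is not unstable. An unstable ripple exits either by *vanishing* or by *maturing*. If $\nu$ ripples survive forever, the final wavelength is $\bar\lambda_N=L/\nu$.

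### B. Main result

**Theorem.** *There are numbers $\lambda_{eq}$ and $\sigma>0$, with $\lambda_c<\lambda_{eq}<1$, such that:*

*(a) For every $\eta>0$, $\;P(|\bar\lambda_N-\lambda_{eq}|>\eta)\le C_\eta e^{-c_\eta N}$.*

*(b) Almost surely at most one ripple stays unstable forever, and every other survivor satisfies $\limsup_{t\to\infty}|\lambda_i(t)-\bar\lambda_N|\le1/\nu$.*

*(c) $E\min(t_i,N)\le C$ for all $N$.*

*(d) $\sqrt N(\bar\lambda_N-\lambda_{eq})$ converges in law to a centered Gaussian of variance $\sigma^2$.*

The exception in (b) cannot be dropped in general, since a ring of two unequal ripples can be stable [4].

## III. DETERMINISTIC DYNAMICS

### A. Irreversibility

Since $0\le u\le1$, we have $-2K|\lambda_i-\lambda_c|\le\dot\lambda_i\le2K(1-\lambda_i)$. Gronwall's inequality gives

$$1-\lambda_i(t)\ge(1-x_i)e^{-2Kt},\qquad \lambda_i(t)-\lambda_c\ge(\lambda_i(s)-\lambda_c)e^{-2K(t-s)},\tag{3}$$

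the second for $t\ge s$ and $\lambda_i(s)\ge\lambda_c$. Thus the creation rule of Ref. [3] is never triggered, and *a stable ripple stays stable*. The discrete Perona–Malik equation has a similar property [8].

Put $h(\lambda)=\min(\lambda/\lambda_c,1)$. For $i\notin U(t)$, the value $h(\lambda_i(t))$ no longer changes and equals the indicator that ripple $i$ survives.

If $g$ is nondecreasing and $G(\lambda)=\int_0^\lambda g(f)$, then

$$\frac d{dt}\sum_iG(\lambda_i)=\sum_i\big(g(u_{i+1})-g(u_i)\big)(u_{i+1}-u_i)\ge0,\tag{4}$$

and removals do not change the sum. By approximation, monotonicity also holds for step functions $g$. The case $g(u)=u$ is Krug's potential, and the general case is familiar from forward–backward diffusion [9].

### B. Range of influence

Continue the ring periodically and define trough positions $\xi_j$ by $\lambda_j=\xi_{j+1}-\xi_j$. The two troughs of a vanished ripple merge. Each trough moves with velocity $u_{left}-u_{right}\in[-1,1]$, taken from the adjacent ripples of nonzero length.

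**Lemma 1.** *Consider two rings of any sizes. Suppose that initially $\xi_0=\tilde\xi_0=0$, that $|\xi_j-\tilde\xi_j|\le e^{-R}/4$ for $|j|\le r$, and that in both rings the troughs $\pm r$ are at distance at least $R>0$ from the origin. Then $|\lambda_0(t)-\tilde\lambda_0(t)|\le e^{41Kt+1-R}$.*

*Proof.* Put $w_j=\xi_j-\tilde\xi_j$, $\bar\xi_j=(\xi_j+\tilde\xi_j)/2$ and

$$\varphi_j=\tfrac12\ln\big(1+e^{40Kt+|\bar\xi_j|-R}\big).$$

We show that $|w_j|\le\varphi_j$ for $|j|\le r$; the cases $j=0,1$ give the lemma. This holds at $t=0$. As functions of $\bar\xi$, $\varphi$ is $\frac12$-Lipschitz and $\ln\varphi$ is 1-Lipschitz. Moreover $\dot\varphi_j\ge\frac14(40K-1)\min(\varphi_j,1)$.

Suppose that all the inequalities hold at time $t$ and that $w_j=\varphi_j$ (the other sign is symmetric). It suffices to bound the right derivative of $w_j$ by $8K\min(\varphi_j,1)$.

Trough $j$ coincides with $\pm r$ in neither ring. Otherwise $|w_j|\le2t+\frac14$ would give $|\bar\xi_j|\ge R-2t-\frac18$, and hence $\varphi_j>2t+\frac14$.

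Let $i\le j$ be the leftmost trough merged with $j$ in the first ring, and let $d=\tilde\xi_j-\tilde\xi_i$. Then $w_i=\varphi_j+d$ and $\varphi_i\le\varphi_j+d/4$, so $d=0$. It follows that $|\lambda_{i-1}-\tilde\lambda_{i-1}|\le\varphi_i+\varphi_{i-1}\le4\varphi_j$. Either $\tilde\lambda_{i-1}=0$, or ripple $i-1$ is the left neighbor in both rings. In both cases $u_{left}-\tilde u_{left}\le4K\varphi_j$.

The mirror argument gives $\tilde u_{right}-u_{right}\le4K\varphi_j$. Hence $\dot w_j\le\min(8K\varphi_j,2)$, as required. ∎

Take an independent sequence $(x_i)_{i\in\mathbb Z}$. Let $\lambda_i^r(t)$ be the length of ripple $i$ on the ring made of $x_{i-r},\dots,x_{i+r}$. On any ring that contains this window,

$$|\lambda_i(t)-\lambda_i^r(t)|\le e^{41Kt+1-R_i},\qquad Ee^{-R_i}\le2e^{-cr},\tag{5}$$

where $R_i=\min(x_{i-r}+\dots+x_{i-1},\,x_i+\dots+x_{i+r-1})$. So $\lambda_i^\infty(t)=\lim_r\lambda_i^r(t)$ exists almost surely, and (5) also holds with $\lambda_i^\infty$ in place of $\lambda_i^r$.

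## IV. ESCAPE FROM THE UNSTABLE BAND

### A. Exit times as coordinates

Call an initial state *regular* if no $x_i$ equals $\lambda_c$ and no two ripples ever have lengths in $\{0,\lambda_c\}$ simultaneously (ripples removed earlier are not counted).

Almost every state is regular, by induction on the number of ripples. Indeed, apart from the hyperplanes $x_i=\lambda_c$, an irregular state flows either into a plane of codimension two or, at its first removal, into the null set of irregular states with one ripple fewer. Such states lie in locally Lipschitz images of null subsets of $\mathbb R\times\mathbb R^{N-1}$ under the backward flow.

For regular states, exits occur one at a time and with nonzero velocity $\dot\lambda_b$. Fix a horizon $T$ which almost surely is not an exit time. This excludes only countably many $T$. For $b\in U(0)$ put $\tau_b=\min(t_b,T)$ and

$$\theta_b=t_b\ \text{ if }t_b<T,\qquad\theta_b=\lambda_b(T)\ \text{ otherwise}.$$

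By the implicit function theorem, $\theta$ is locally a $C^1$ function of the initial state.

Perturbations obey

$$\dot\delta=\mathcal L(a\delta),\qquad a_i=f'(\lambda_i).\tag{6}$$

Start with $\delta=0$ on $S(0)$. At time $\tau_b$, record $\delta_b$ and reset it to zero, deleting ripple $b$ if it vanishes. Let $M$ be the square matrix that maps the initial values on $U(0)$ to the recorded values, and put $J=|\det M|$.

The true linearized flow differs from this rule at each exit by a multiple of the value just recorded. This amounts to row operations on $M$. Also $dt_b=-\delta_b/\dot\lambda_b$ and $|\dot\lambda_b|\le2$. Therefore $|\det\partial\theta/\partial x_{U(0)}|\ge2^{-N}J$.

**Lemma 2.** *For any bounded coefficients with $a\ge0$ on $U(t)$ and $a\le0$ on $S(t)$, this rule gives*

$$\sum_{b\in U(0)}|\delta_b(0)|\le\sum_{b\in U(0)}|\delta_b(\tau_b-)|.\tag{7}$$

*Proof.* Between exits, $\sum_U|\delta_i|-\sum_S|\delta_i|$ has derivative $\sum_is_i(\mathcal L(a\delta))_i$, where $|s_i|\le1$ and $s_ia_i\delta_i=|a_i\delta_i|$. This derivative is nonnegative. At the exit of $b$ the quantity drops by $|\delta_b|$. Comparing times $0$ and $T$ gives (7). ∎

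As in two-way diffusion problems [10], the natural data are initial values where the diffusion runs forward and final values where it runs backward. Lemma 2 has two consequences.

First, the columns of $M^{-1}$ have $\ell^1$ norm at most one. Hadamard's inequality then gives $J\ge1$.

Second, fix the initially stable lengths, and specify for each $b\in U(0)$ whether it vanishes, matures or is still unstable at $T$. Then $x_{U(0)}\mapsto\theta$ is *injective*. For two solutions with the same $\theta$ have the same sets $U(t)$ and $S(t)$. Their difference solves (6), with difference quotients of $f$ as coefficients, and all its recorded values are zero.

We can therefore change variables from $x_{U(0)}$ to $\theta$ in each of the at most $4^N$ cases. The function $(1+t)^{-2}$ is integrable, and so is $(f')^{-1/m}$ on $(0,\lambda_c)$, by (2). Since the initial density is bounded,

$$EW_T\le C^N,\qquad W_T\equiv J\prod_{0<t_b<T}(1+t_b)^{-2}\prod_{b\in U(T)}\Big(\frac K{a_b(T)}\Big)^{1/m}.\tag{8}$$

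The constant does not depend on $T$.

### B. Expansion of phase space

We now show that each unstable ripple contributes its own growth factor to $J$. The unstable ripples divide the troughs into *blocks*, and we assign each block to the unstable ripple at its right end. While $b$ is unstable, its block can only grow, to the left.

Number the troughs of this block $d=0,1,\dots$ from the right. Let $q_d(t)\in[0,K]$ be the value of $|a|$ for the stable ripple between troughs $d-1$ and $d$, with $q_d=0$ beyond the block. Define $v=v^b$ by $v_d(0)=\delta_{d0}$ and

$$\dot v_0=a_bv_0-q_1(v_0-v_1),\qquad\dot v_d=q_d(v_{d-1}-v_d)-q_{d+1}(v_d-v_{d+1}).\tag{9}$$

Then $v\ge0$, and $v$ vanishes beyond the block. Put $V_b=v_0^b(\tau_b)$.

**Lemma 3.** *If $b^*\in U(0)$ has the largest $\tau_b$, then*

$$J\ge\prod_{b\in U(0),\,b\ne b^*}V_b.\tag{10}$$

*Proof.* We use the positivity of minors for tridiagonal systems, due to Schwarz [11], and follow it through the exits. Let $k=|U(0)|\ge2$; smaller $k$ is covered by $J\ge1$. Treat the ripples of $U(T)$ as maturing one after another at time $T$, with $b^*$ last.

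Number the current troughs $1,\dots,n$, so that ripple $j$ lies between $j$ and $j+1$, and $b^*$ between $n$ and $1$. With $\delta_j=w_{j+1}-w_j$, Eq. (6) follows from

$$\dot w_j=(a_{j-1}+a_j)w_j-a_{j-1}w_{j-1}-a_jw_{j+1}.$$

*Reduction to a minor.* Take as initial vectors $w$ the indicators of the $k-1$ blocks not belonging to $b^*$. Let $D$ be the determinant of their recorded values at the ripples $b\ne b^*$. The corresponding $\delta(0)$ are differences of consecutive unit vectors on $U(0)$. By the Cauchy–Binet formula, $D$ is a signed sum of the $k$ maximal minors of $M$ without row $b^*$. By Cramer's rule these are $\pm J$ times the entries of a column of $M^{-1}$. Thus $|D|\le J$.

Let $\Omega$ be the exterior product of the $k-1$ solutions. When ripple $j$ exits, contract $\Omega$ with the functional $w_{j+1}-w_j$. This eliminates one row of $D$ and leaves a product of solutions with $\delta_j=0$, which are unaffected by the reset. After the last contraction $\Omega=\pm D$.

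*Positivity.* Let $s_j=\pm1$ be the parity of the number of unstable ripples among $1,\dots,j-1$. For a set $I$ of troughs put $\Pi_I=\Omega_I\prod_{j\in I}s_j$. Between exits

$$\dot\Pi_I=\sum_{j\in I}(a_{j-1}+a_j)\Pi_I+\sum_{I'}|a|\,\Pi_{I'}.\tag{11}$$

Here $I'$ arises by moving one element of $I$ across an adjacent ripple, of coefficient $a$, to a trough outside $I$.

For ripples other than $b^*$, the sign follows from $-a_js_js_{j+1}=|a_j|$. For $b^*$, note that $|I|=|U|-1$. Reordering contributes $(-1)^{|I|-1}$, while $s_1s_n=(-1)^{|I|}$, so the coefficient is again positive. Thus (11) preserves inequalities between solutions and subsolutions.

At the exit of ripple $j$, let $p$ be the number of elements of $I$ larger than $j$. The contraction has components $(-1)^p(\Omega_{I\cup\{j+1\}}-\Omega_{I\cup\{j\}})$, where terms with a repeated index are zero. The factor $(-1)^p$ cancels the change of the signs $s$, and $s_{j+1}=-s_j$ before the exit. Up to a common sign, therefore,

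$$\Pi_I^{new}=\Pi_{I\cup\{j\}}+\Pi_{I\cup\{j+1\}}.\tag{12}$$

If the ripple vanishes, we represent the merged trough by $j+1$.

*A subsolution.* Suppose that $I$ consists of one trough, with number $d_b$, from the block of each $b\in U(t)\setminus\{b^*\}$. Define $Q_I$ as the product of the $v^b_{d_b}$ and of the $V_b$ of the ripples that have already exited. Put $Q_I=0$ for all other $I$.

Initially $\Pi_I=1$ on sets of this form and $\Pi_I=0$ on all others, after fixing a common sign. So $\Pi\ge Q$ at $t=0$.

By (9), $Q$ solves (11) with some nonnegative terms omitted. These are the moves across unstable ripples and the diagonal terms $a_{j-1}$ at the left ends of blocks.

At an exit two blocks merge, and the $v$ of the right block vanishes on the added part. Hence $Q_I^{new}$ is either zero or $Q_{I\cup\{j\}}$, and (12) preserves $\Pi\ge Q$. After the last contraction this inequality reads $|D|\ge\prod V_b$. ∎

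It remains to estimate $V_b$. Put $A_b=\int_0^{\tau_b}a_b\,dt$. The differences $v_{d-1}-v_d$ solve a linear system with nonnegative off-diagonal coefficients and source $a_bv_0\ge0$. Hence $v_d$ is nonincreasing in $d$.

For $0<\kappa\le1$, let $\psi_d=\cos((d+\frac12)\kappa)$ up to the first zero of the cosine, and $\psi_d=0$ beyond it. Then $2\psi_d-\psi_{d-1}-\psi_{d+1}\le\kappa^2\psi_d$, with $\psi_{-1}=\psi_0$. The sum $z=\sum\psi_dv_d$ satisfies $z\le3v_0/\kappa$, and summation by parts gives

$$\dot z\ge a_b\psi_0v_0-K\sum_{d\ge1}(\psi_{d-1}-\psi_d)(v_{d-1}-v_d)\ge\big(\tfrac14\kappa a_b-K\kappa^2\big)z.$$

Taking $\psi\equiv1$ instead gives $z\le Nv_0$ and $\dot z\ge a_bz/N$. We obtain the two bounds

$$V_b\ge\tfrac14\kappa\,e^{\kappa A_b/4-K\kappa^2\tau_b},\qquad V_b\ge N^{-1}e^{A_b/N}.\tag{13}$$

### C. Decay of the number of unstable ripples

**Lemma 4.** *For every $\eta>0$ there is a time $T$, independent of $N$, with $P(|U(T)|\ge\eta N)\le C_\eta e^{-N}$.*

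*Proof.* Let $T$ be large, depending on $\eta$, and let $N\ge T$. By (8) and the inequalities of Markov and Jensen, outside an event of probability $2e^{-N}$ we have

$$\ln W_T\le CN,\qquad\frac2T\int_{T/2}^T\ln W_s\,ds\le CN.$$

Use (10) and (13) with $\kappa=T^{-1/2}$ in the first inequality. Since $A_{b^*}\le KT$, this gives $\sum_bA_b\le CN\sqrt T\ln T$.

Suppose that $|U(T)|\ge\eta N$. The average of $a_b(s)$ over $b\in U(T)$ and $s\in[T/2,T]$ is then at most $KT^{-1/3}$. In the second inequality use $J\ge1$ and the concavity of the logarithm:

$$\frac{\eta N}{3m}\ln T\le CN+2\sum_{t_b\le T}\ln(1+t_b).$$

For large $T$ this implies

$$\sum_{t_b\le T}\ln(1+t_b)\ge\frac{\eta N}{8m}\ln T.\tag{14}$$

Choose large horizons $T_0<T_1<\dots<T_l$, with $l>32m/\eta$ and $\ln(1+T_{j-1})\le(\eta/16m)\ln T_j$. If (14) holds at $T_j$, then at least $\eta N/32m$ ripples exit during $(T_{j-1},T_j]$. This cannot happen for all $j=1,\dots,l$.

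Since $U(t)$ shrinks, $P(|U(T_l)|\ge\eta N)\le2le^{-N}$ for $N\ge T_l$. Smaller $N$ are absorbed in $C_\eta$. ∎

## V. SELECTION OF THE FINAL WAVELENGTH

We use McDiarmid's inequality [12]: if a function of $n$ independent variables changes by at most $B$ when one variable is altered, then it deviates from its mean by more than $y$ with probability at most $2e^{-2y^2/nB^2}$. In particular, sums of bounded functions of finite windows concentrate exponentially.

### A. Existence of the limit and the final pattern

Given $\eta$, take $T$ from Lemma 4, or any later time. Section III A gives $|\nu-\sum_ih(\lambda_i(T))|\le|U(T)|$.

By (5), we may replace $\lambda_i$ by $\lambda_i^r$ in this sum, with an error of at most $C_T\sum_ie^{-R_i}$. Choose $r$ so large that $C_TEe^{-R_i}\le\eta$. Both the new sum and the error bound are sums of functions of finite windows. Hence $\nu/N$ lies within $5\eta$ of $Eh(\lambda_0^\infty(T))$, except with exponentially small probability.

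As $\eta$ is arbitrary, these expectations converge to a limit $\rho$ as $T\to\infty$, and $\nu/N$ concentrates exponentially at $\rho$. Likewise $L/N$ concentrates at $\mu$. Since $\nu\ge L$, we have $\rho\ge\mu$. This proves (a), with

$$\lambda_{eq}=\mu/\rho\le1.$$

For (b), fix $N$ and suppose that two ripples stay unstable forever. Take one as $b^*$ and call the other $b$. For $T$ beyond the last finite exit time, (10) and (13) give

$$W_T\ge c'\,e^{A_b/N}\,(K/a_b(T))^{1/m},$$

where $c'>0$ is random but independent of $T$. Either $A_b\to\infty$, or the average of $a_b$ over $[s,2s]$ tends to zero. In both cases the average of $W_T$ over $[s,2s]$ diverges as $s\to\infty$. By (8) and Fatou's lemma this has probability zero.

Next apply (4) with $g(u)=u$. Its right side is integrable in time, and uniformly continuous after the last removal, so it tends to zero. All $u_i$ therefore approach each other, and so do the lengths of the stable ripples. Conservation of $L$ completes (b).

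### B. Position within the stable band

Write $\Lambda(t)=\lambda_0^\infty(t)$, so that $E\Lambda(t)=\mu$. Put

$$\epsilon_N(t)=E|U(t)|/N,\qquad\epsilon(t)=\liminf_N\epsilon_N(t).$$

Lemma 4 gives $\epsilon(t)\to0$. Letting $N\to\infty$, we find $|Eh(\Lambda(t))-\rho|\le\epsilon(t)$ and $P(0<\Lambda(t)<\lambda_c)\le\epsilon(t)$. Consequently

$$|P(\Lambda(t)>0)-\rho|\le2\epsilon(t),\qquad|P(\Lambda(t)\ge\lambda_c)-\rho|\le2\epsilon(t).\tag{15}$$

We first show that $P(\Lambda(s)>\lambda_c)>0$ for some $s$. By Lemma 4, there is a finite regular ring, with initial lengths in the support of the density, on which some ripple exceeds $\lambda_c$ at some time $s$. With positive probability $(x_i)$ is arbitrarily close to the periodic continuation of this ring on an arbitrarily long window. Lemma 1 then gives the claim. By (3), $P(\Lambda(T)>\lambda_c)$ is nondecreasing in $T$.

Now take $\alpha<\lambda_c<\beta$ with $f(\alpha)=f(\beta)$, and put $G(\lambda)=\min(\lambda,\beta)-\min(\lambda,\alpha)$. By (4), $EG(\Lambda(t))$ is nondecreasing.

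*Lower edge.* We have

$$(\lambda_c-\alpha)1_{\lambda\ge\lambda_c}+(\beta-\lambda_c)1_{\lambda\ge\beta}\le G(\lambda)\le\lambda-\alpha1_{\lambda\ge\lambda_c}.$$

Use the left inequality at time $T$ and the right one as $t\to\infty$. With (15),

$$\rho(\lambda_{eq}-\lambda_c)\ge(\beta-\lambda_c)P(\Lambda(T)\ge\beta)-2(\lambda_c-\alpha)\epsilon(T).$$

By (2), $\lambda_c-\alpha\le C(\beta-\lambda_c)$. Taking first $T$ large and then $\beta$ close to $\lambda_c$ makes the right side positive. Hence $\lambda_{eq}>\lambda_c$.

*Upper edge.* The expectation of $\lambda-G(\lambda)$ is nonincreasing in time, and

$$(\alpha+\lambda-\beta)1_{\lambda\ge\lambda_c}\le\lambda-G(\lambda)\le\alpha1_{\lambda>0}+(1-\beta)1_{\lambda>\beta}.$$

Using the right inequality at $T$ and the left one as $t\to\infty$, we get

$$\rho(\lambda_{eq}-\beta)\le2\alpha\epsilon(T)+(1-\beta)P(\Lambda(T)>\beta).$$

Since $f'(0)>0$, we have $\alpha\le C(1-\beta)$. Also $\Lambda(T)<1$ by (3). If $\lambda_{eq}=1$, dividing by $1-\beta$ and letting $\beta\to1$ would give $\rho\le C\epsilon(T)$ for all $T$, which is false.

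### C. Lifetime of unstable ripples

At a smooth maximum, a ripple could hide near $\lambda_c$, where $a_b$ is small. The strict inequality $\lambda_{eq}>\lambda_c$ rules this out. Fix $\gamma>0$ with $\lambda'\equiv\lambda_c+3\gamma<\lambda_{eq}$.

*The surroundings have mean length at least $\lambda'$.* Let $\mathcal E_i^r$ be the event that ripple $i$ has vanished by time $T_0$ on *every* ring containing the window $x_{i-r},\dots,x_{i+r}$. By Lemma 1 this is a closed condition on the window. We claim that, almost surely, $\Lambda(T_0-1)=0$ implies $\mathcal E_0^r$ for large $r$.

Put $s=T_0-1$ and take the nearest labels on either side with $\lambda^\infty_j(s)>0$. They exist because troughs have bounded speed, and their lengths are below 1 by (3). On every ring containing a large window, these two ripples have $u\ge\eta$ during $[s,s+\eta]$, for some $\eta\in(0,1)$ independent of the ring. The total length $y$ between them is arbitrarily small at time $s$, and obeys $\dot y\le2Ky-2\eta$ while positive. So it vanishes before $s+\eta$, which proves the claim.

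By (15) and $\mu>\lambda'\rho$, we can now fix $T_0$ and $r$ so that the variables $x_i-\lambda'(1-1_{\mathcal E_i^r})$ have positive mean. Take $N>2r$. At time $T_0$, the length of any interval of labels, minus $\lambda'$ times the number of ripples remaining in it, is at least the sum of these variables minus $2T_0$.

Let $-Y_b\le0$ be the infimum of this difference over the intervals, possibly empty, that start at $b+1$ or end at $b-1$ on the periodically continued ring. Apply McDiarmid's inequality to intervals of at most $N$ labels. Longer intervals reduce to these when the sum over a full period is nonnegative. This gives

$$P(Y_b>y)\le Ce^{-cy}+Ce^{-cN}.$$

*A local mean.* Number the ripples present at time $t$ by their current signed distance $k$ from $b$. Define

$$B=\sum_k\pi_k\lambda_{(k)},\qquad\pi_k\propto e^{-|k|/\ell},\qquad\sum_k\pi_k=1.$$

Removals only increase $B$, because they move the other ripples closer to $b$. With $\omega=2\cosh(1/\ell)-2$ we have $(\mathcal L\pi)_k=\omega(\delta_{k0}-\pi_k)$ and $\pi_0\le\sqrt\omega/2$. Between removals, therefore,

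$$\dot B=\omega\Big(u_b-\sum_k\pi_ku_{(k)}\Big).$$

If $B\ge\lambda_c+\gamma$, the ripples longer than $\lambda_c+\gamma/2$ have weight at least $\gamma/2$. In that case

$$\dot B\ge\omega\big(g_0-(1-u_b)\big),\qquad g_0=\tfrac\gamma2\big(1-f(\lambda_c+\tfrac\gamma2)\big)>0.\tag{16}$$

Summation by parts gives $B(T_0)\ge\lambda'-\pi_0(2Y_b+1)$. Suppose that $\tau_b\ge C(1+Y_b^2)$ with $C$ large, and choose $\ell$ so that $\omega=4/(g_0\tau_b)$. Then $B(T_0)\ge\lambda_c+2\gamma$ and $T_0\le\tau_b/2$.

On $[T_0,T_0+\tau_b/2]$, either $B$ falls to $\lambda_c+\gamma$, or (16) holds throughout while $B\le1$. In both cases (16) yields $\int(1-u_b)\,dt\ge\gamma/\omega=c\tau_b$.

So $u_b$ is bounded away from 1 for a fixed fraction of the time, and at those times $a_b\ge c$ by (2). For all $b\in U(0)$ we thus have

$$A_b\ge c\tau_b-C\min(1+Y_b^2,T).\tag{17}$$

Take $T\in[N,N+1]$, so that the last term has bounded expectation. Insert (17) in (13) with a small fixed $\kappa$. Equations (8) and (10) and Jensen's inequality give

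$$cE\sum_{b\ne b^*}\tau_b\le CN+2E\sum_b\ln(1+\tau_b).$$

Since $\tau_{b^*}\le N+1$, it follows that $E\sum_b\tau_b\le CN$. By symmetry of the ring this is (c).

### D. Fluctuations

By (c), $\sum_{t=0}^N\epsilon_N(t)\le C$. Fatou's lemma gives $\sum_{t=0}^\infty\epsilon(t)<\infty$.

For $t'\ge t$, section III A gives $E|h(\Lambda(t'))-h(\Lambda(t))|\le\epsilon(t)$. So $X_i=\lim_th(\lambda_i^\infty(t))$ exists in $L^1$, takes values in $\{0,1\}$, and has mean $\rho$. Take $t=\lfloor c'r\rfloor$ with $c'$ small. By (5),

$$\zeta_r\equiv E|X_0-h(\lambda_0^r(t))|\le\epsilon(t)+Ce^{-cr},\qquad\sum_r\zeta_r<\infty.\tag{18}$$

On the ring $x_1,\dots,x_N$, apply this to ripple $i$ with $r=\min(i-1,N-i)$. Its survival indicator differs from $X_i$ in $L^1$ by at most $\epsilon_N(t)+\zeta_r+Ce^{-cr}$. Summing over $i$,

$$E\Big|\nu-\sum_{i=1}^NX_i\Big|\le C.\tag{19}$$

Put $Z_i=x_i-\lambda_{eq}X_i$ and $\Sigma_N=\sum_{i=1}^NZ_i$. We use Theorem 18.6.3 of Ref. [13]. If $Z_i$ is a bounded centered function of a shifted i.i.d. sequence, and

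$$\sum_rE|Z_0-E(Z_0|x_{-r},\dots,x_r)|<\infty,$$

then $\operatorname{Var}\Sigma_N/N$ has a limit $s^2$. If $s>0$, then $\Sigma_N/\sqrt N$ is asymptotically Gaussian with variance $s^2$. The hypothesis holds by (18).

To see that $s>0$, replace $x_0$ by an independent copy $x_0'$, and let $Z_i'$ be the resulting variables. By (18), $\Delta=\sum_{i\in\mathbb Z}(Z_i-Z_i')$ converges absolutely in $L^1$. It equals $x_0-x_0'$ plus an integer multiple of $\lambda_{eq}$, so $\Delta\ne0$ almost surely. By martingale convergence there is an $r$ with

$$E|E(\Delta\,|\,x_{-r},\dots,x_r,x_0')|=2d>0.$$

Divide the labels $1,\dots,N$ into windows of length $2r+1$. For all but a bounded number of them, resampling the central variable shows that $\operatorname{Var}E(\Sigma_N|\text{window})\ge d^2/2$. These conditional expectations are mutually orthogonal projections of $\Sigma_N$. Thus $s^2\ge d^2/(4r+2)>0$.

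Finally, $\bar\lambda_N-\lambda_{eq}=(L-\lambda_{eq}\nu)/\nu$. By (19) the numerator equals $\Sigma_N$ up to an error bounded in $L^1$, while $\nu/N\to\rho$ in probability. This proves (d), with $\sigma=s/\rho$, and completes the proof of the theorem.

## VI. DISCUSSION AND CONCLUSION

Sharp selection is an exact property of the minimal model. A ripple that has matured is never lost, and the ripples that have not yet done so expand phase space too quickly to persist. The selection is also local: by (18), the fate of a ripple is decided by its $r$ nearest neighbors on each side, except with probability $o(1/r)$.

Two consequences can be tested. The run-to-run scatter of the final wavelength should be Gaussian and decrease as $N^{-1/2}$. The selected wavelength should also lie strictly above the marginal one, as found in Ref. [2]. The coincidence of the two reported in Ref. [1] cannot persist for large rings within this model.

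We have not obtained a closed formula for $\lambda_{eq}$, or decided whether the Maxwell value is an upper bound for small initial ripples. The theorem allows $\lambda_{eq}$ to depend on the initial density. Some dependence is unavoidable, since $\lambda_{eq}=\mu$ for data inside the stable band, but the insensitivity observed for small initial ripples [3,4] remains unexplained. The asymmetric and two-dimensional models of Ref. [3] are not covered.
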